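\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}

\def\K{\mathbb{K}}
\def\calD{\mathcal{D}}
\def\calH{\mathcal{H}}
\def\calL{\mathcal{L}}
\def\calR{\mathcal{R}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}

\title{Non-reflexive operator spaces with minimal rank $2n-2$: \\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A space $\calH$ of linear operators is algebraically reflexive if it contains each operator that
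agrees, at every vector, with some element of $\calH$. Meshulam and \v Semrl proved that a non-reflexive space of
dimension $n \geq 2$ over a large enough field contains a non-zero operator of rank at most $2n-2$.
For $n \geq 3$ and fields with more than $n$ elements, de Seguins Pazzis classified the extremal spaces by means of
left-division-bilinearizable (LDB) division algebras.

We give a short and self-contained proof of this classification, in its general form for
hyperplanes of locally linearly dependent spaces, including the uniqueness of the algebra and the
description of the reflexive closure. The proof reads the block structure of the space from two of its operators of small rank,
and it uses only elementary linear algebra.
\end{abstract}

\section{Introduction}

\subsection{The minimal rank in a non-reflexive space}

Throughout, $U$ and $V$ are vector spaces, of any dimension, over a field $\K$.
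For a finite-dimensional subspace $\calS$ of $\calL(U,V)$ and a vector $x \in U$, we write $\calS x:=\{f(x) \mid f \in \calS\}$.
The \textbf{reflexive closure} $\calR(\calS)$ consists of the operators $k \in \calL(U,V)$ such that $k(x) \in \calS x$ for all $x$,
and $\calS$ is \textbf{reflexive} if $\calR(\calS)=\calS$.
The space $\calS$ is \textbf{locally linearly dependent (LLD)} if $\dim \calS x<\dim \calS$ for all $x$.

Operator spaces of large minimal rank are reflexive. After work of Larson \cite{Larson}, Ding \cite{Ding}, and Li and Pan \cite{LiPan},
Meshulam and \v Semrl \cite{MSLAA} showed that a non-reflexive space of dimension $n \geq 2$ contains a non-zero operator of rank at most
$2n-2$, under a condition on $\# \K$ that was later removed \cite{dSPfinite}.
The case of equality is the main result of \cite{dSPLLD}; the terminology is recalled in Section \ref{definitions}.

\begin{theo}[de Seguins Pazzis]\label{introtheo}
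Assume that $\# \K>n \geq 3$, and let $\calH$ be a reduced non-reflexive operator space of dimension $n$
with no non-zero operator of rank less than $2n-2$.
Then, for some LDB division algebra $A$ of dimension $n-1$, the space $\calH$ is equivalent to a hyperplane of the twisted operator space $\calT_A$.
\end{theo}

This is Theorem 1.1 of \cite{dSPLLD}. It follows from a more precise statement on LLD spaces,
\cite[Theorem 6.1]{dSPLLD}, which we prove in full as Theorem \ref{maintheo} below.
The algebras themselves were classified in \cite{dSPLDB}, and the extension to infinite-dimensional $U$ and $V$ was noted in \cite{dSPfinite}.

The only earlier proof that we know of is the original one. Its existence part is a matrix reduction in ten claims, which uses the
Flanders-Atkinson identities, formal power series in two variables, and several applications of a refined theorem of Meshulam and \v Semrl.
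Its uniqueness part uses the quadratic Nullstellensatz, Witt's extension theorem, the generation of orthogonal groups by reflections,
and a computational result called the Rectification lemma.

\subsection{The two-operator argument}

The proof in \cite{dSPLLD} normalizes an LLD space $\calS$ around one operator of small rank. We take two such operators, $g$ and $h$.
Each has rank at most $n-1$, whereas the plane that they span meets the hyperplane $\calH$ and so contains an operator of rank at least $2n-2$.
This forces the ranges of $g$ and $h$ to be independent and their kernels to span $U$.
Moreover, on $\Ker g$ and modulo $\im g$, every operator of $\calS$ turns out to be a multiple of $h$, and symmetrically.
These facts already give the block form of a twisted operator space.
Since the pair $(g,h)$ is arbitrary, the same argument also leads to the uniqueness of the algebra.

Some ingredients are borrowed, although we prove all of them. The two lemmas of Section \ref{prelim} are essentially known, and their sources are given there.
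The subadditivity of the rank is applied to pairs of operators in the counting proof of the bound $2n-2$ in \cite[Section 2]{dSPfinite}.
Our computation of the reflexive closure is a shortened form of the proof of \cite[Proposition 5.7]{dSPLLD}.

\subsection{Additional definitions and notation}\label{definitions}

An operator space $\calS \subset \calL(U,V)$ is \textbf{reduced} if the kernels of its elements have zero intersection and their ranges span $V$.
It is \textbf{equivalent} to $\calS' \subset \calL(U',V')$, written $\calS \sim \calS'$, if $\calS'=G\,\calS\,F$ for some isomorphisms
$F : U' \rightarrow U$ and $G : V \rightarrow V'$. We then call $f \mapsto GfF$ an equivalence.

\begin{Def}[\cite{dSPLLD}]
An \textbf{LDB division algebra} is a non-zero finite-dimensional vector space $A$ with two bilinear products $\star$ and $\bullet$,
both without zero divisors, such that $a \star (a \bullet y) \in \K y$ for all $a,y \in A$.
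With $M(a):=a \star -$ and $N(a):=a \bullet -$, its \textbf{twisted operator space} is
$$\calT_A:=\left\{\begin{bmatrix}
\lambda \id & M(a) \\
N(a) & \mu \id
\end{bmatrix} \;\middle|\; (a,\lambda,\mu) \in A \times \K^2\right\} \subset \calL(A^2,A^2).$$
\end{Def}

The endomorphism $M(a)N(a)$ preserves every line, so it equals $q(a)\id$ for a scalar $q(a)$, and $q$ is a quadratic form.
For $a \neq 0$, both factors are invertible. Hence
\begin{equation}\label{quadratic}
\forall a \in A, \quad M(a)N(a)=N(a)M(a)=q(a)\id.
\end{equation}
A subspace of $\calT_A$ is \textbf{non-isotropic} if $q(a)-\lambda\mu \neq 0$ for each of its non-zero elements.

Two LDB division algebras $(A,\star,\bullet)$ and $(A',\star',\bullet')$ are \textbf{weakly equivalent} if there are isomorphisms $u,v : A' \rightarrow A$ and
$w : A \rightarrow A'$ such that $a \star' y=w(u(a) \star v(y))$ for all $a,y \in A'$.
As $a \mapsto M(a)$ and its analogue $a \mapsto M'(a)$ are injective, this holds if and only if $M(A) \sim M'(A')$.

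\subsection{Structure of the article}

Section \ref{prelim} contains the two preliminary lemmas. The general theorem is stated in Section \ref{statement}.
The algebra is constructed in Section \ref{existence}, which completes the proof of Theorem \ref{introtheo}.
The further conclusions of the general theorem are obtained in Section \ref{complements}.

\section{Preliminary results from linear algebra}\label{prelim}

\subsection{The collinearity lemma}

The first lemma is the classical description of LLD pairs of operators.

\begin{lemma}[Collinearity lemma]\label{collinear}
Let $\varphi,\psi : E \rightarrow F$ be linear maps with $\rk \psi \geq 2$.
If $\varphi(z)$ and $\psi(z)$ are linearly dependent for all $z \in E$, then $\varphi \in \K \psi$.
\end{lemma}

\begin{proof}
For $z \notin \Ker \psi$, write $\varphi(z)=\mu_z\,\psi(z)$.
If $\psi(z)$ and $\psi(z')$ are independent, expanding $\varphi(z+z')$ gives $\mu_z=\mu_{z+z'}=\mu_{z'}$.
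If they are non-zero and collinear, choose $z''$ with $\psi(z'') \notin \K \psi(z)$ to get $\mu_z=\mu_{z''}=\mu_{z'}$.
Thus, for some $\mu$, the map $\varphi-\mu\psi$ vanishes outside the proper subspace $\Ker \psi$, and hence everywhere.
\end{proof}

\subsection{The perturbation lemma}

\begin{Def}
For a finite-dimensional subspace $\calS$ of $\calL(U,V)$, set $r(\calS):=\max_{x \in U} \dim \calS x$.
A vector $x$ is \textbf{optimal} if $\dim \calS x=r(\calS)$.
\end{Def}

\begin{lemma}[Perturbation lemma]\label{perturbation}
Let $\calS$ be a finite-dimensional subspace of $\calL(U,V)$ with $r:=r(\calS)<\# \K$, and let $g \in \calS$ vanish at an optimal vector $x$.
\begin{enumerate}[(i)]
\item One has $\im g \subset \calS x$, and more generally $\dim(\calS z+\im g) \leq r$ for all $z \in \Ker g$.
\item If $\rk g=r$, then $\rk f \leq r$ for all $f \in \calS$.
\end{enumerate}
\end{lemma}

The inclusion in (i) goes back to Flanders \cite{Flanders} in dual form, and to \cite{BresarSemrl,MSPJM} for LLD spaces.
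Point (ii) is the form given in \cite[Corollary 3.15]{dSPLLD} to a theorem of Meshulam and \v Semrl \cite{MSPJM}.

\begin{proof}
We first reduce to an infinite field. Let $u_1,\dots,u_p \in U$. In bases of $\calS$ and of $\calS u_1+\cdots+\calS u_p$, the matrix of
$f \mapsto f(t_1u_1+\cdots+t_pu_p)$ has entries that are linear in the $t_i$. Each of its minors of size $r+1$ is a homogeneous polynomial of degree $r+1$
that vanishes on $\K^p$. Evaluating it on the standard basis shows that it has no term $t_i^{r+1}$.
Its degree in each variable is therefore less than $\# \K$, so it is the zero polynomial.
It follows that extending scalars does not change $r$. The other dimensions in the statement are unchanged too, so we may assume that $\K$ is infinite.

Below, ``almost all'' means ``all but finitely many''. Considering a non-zero minor gives the following principle.
\begin{itemize}
\item[$(*)$] Let finitely many vectors of a finite-dimensional space depend rationally on $t \in \K$, with no pole at $0$.
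If they are independent for $t=0$, then they are independent for almost all $t$.
\end{itemize}
Choose $f_1,\dots,f_r \in \calS$ such that $f_1(x),\dots,f_r(x)$ form a basis of $\calS x$.

\vskip 2mm
\noindent (i) Let $u \in U$. For $t \neq 0$, the $r+1$ vectors
$$f_1(x+tu),\ \dots,\ f_r(x+tu),\ g(u)$$
lie in $\calS(x+tu)$, because $g(u)=t^{-1}g(x+tu)$. Hence they are dependent. By $(*)$ they are also dependent for $t=0$, that is, $g(u) \in \calS x$.
This proves $\im g \subset \calS x$.

Now let $z \in \Ker g$. By $(*)$, for almost all $t$ the vector $z+tx=t(x+t^{-1}z)$ is optimal.
It lies in $\Ker g$, so the inclusion just proved gives $\dim\bigl(\calS(z+tx)+\im g\bigr)=r$.
Applying $(*)$ to $r+1$ vectors of the form $f(z+tx)+g(u)$, we obtain $\dim(\calS z+\im g) \leq r$.

\vskip 2mm
\noindent (ii) Here $W:=\im g$ equals $\calS x$. Choose a projection $\pi : V \rightarrow W$ and a linear map $\sigma : W \rightarrow U$ with $g\sigma=\id_W$.
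Let $f \in \calS$ and set $g_t:=g+tf$. The endomorphism $\pi g_t \sigma$ of $W$ is the identity for $t=0$, so
$$x_t:=x-\sigma\,(\pi g_t\sigma)^{-1}\,\pi g_t(x)$$
is a rational function of $t$, with $x_0=x$ and $\pi g_t(x_t)=0$.
By $(*)$ applied to the vectors $\pi f_i(x_t)$, the projection $\pi$ maps $\calS x_t$ onto $W$ for almost all $t$.
As $\dim \calS x_t \leq r=\dim W$, for those $t$ the vector $x_t$ is optimal and $\pi$ is injective on $\calS x_t$.
Thus $g_t(x_t)=0$, and (i) gives $\rk g_t \leq r$.
Therefore $\rk(f+sg) \leq r$ for almost all $s$, and $\rk f \leq r$ by $(*)$.
\end{proof}

\section{Hyperplanes of LLD spaces with minimal rank $2n-2$}

\subsection{The classification theorem}\label{statement}

\begin{theo}[de Seguins Pazzis]\label{maintheo}
Assume that $\# \K>n \geq 3$. Let $\calS \subset \calL(U,V)$ be a reduced LLD space of dimension $n+1$, with a hyperplane $\calH$
whose non-zero operators all have rank at least $2n-2$ (possibly infinite). Then:
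\begin{enumerate}[(a)]
\item $\calS \sim \calT_A$ for some LDB division algebra $A$ of dimension $n-1$.
\item Any two such algebras are weakly equivalent.
\item Every equivalence from $\calS$ to $\calT_A$ takes $\calH$ to a non-isotropic hyperplane.
\item If $n \geq 4$, then $\calS=\calR(\calH)$, and hence $\calH$ alone determines $A$ up to weak equivalence.
\end{enumerate}
\end{theo}

Theorem \ref{introtheo} follows from (a): if $\calH$ is reduced and $k \in \calR(\calH)$ lies outside $\calH$,
then $\calS:=\calH \oplus \K k$ is reduced, and it is LLD because $\calS x=\calH x$ for all $x$.

From now on, $\calS$ and $\calH$ are as in Theorem \ref{maintheo}, and $r:=r(\calS)$. Since $\calS$ is LLD, we have $r \leq n<\# \K$.
We shall prove (a) in the following sharper form.

\begin{prop}\label{pair}
Let $g,h \in \calS$ be linearly independent, and assume that each of them vanishes at some optimal vector.
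Then there are an LDB division algebra $A$ of dimension $n-1$ and an equivalence from $\calS$ to $\calT_A$ that takes $g$ and $h$ to the projections
$$p_1 : (y,z) \mapsto (y,0) \quad \text{and} \quad p_2 : (y,z) \mapsto (0,z).$$
\end{prop}

Let us check that such a pair exists. Take an optimal vector $x$, a non-zero $g \in \calS$ with $g(x)=0$, and a vector $u \notin \Ker g$.
Choose $f_1,\dots,f_r \in \calS$ and linear forms $\ell_1,\dots,\ell_r$ on $V$ with $\ell_i(f_j(x))=\delta_{i,j}$.
The polynomial $\det\bigl(\ell_i(f_j(u+tx))\bigr)$ in $t$ is monic of degree $r<\# \K$, so $u+tx$ is optimal for some $t \in \K$.
Take a non-zero $h \in \calS$ that vanishes at this vector. As $g(u+tx) \neq 0$, the operators $g$ and $h$ are independent.

\subsection{Proof of Proposition \ref{pair}}\label{existence}

\begin{claim}\label{ranks}
One has $r=n$, $\rk g=\rk h=n-1$, $\im g \cap \im h=\{0\}$ and $\Ker g+\Ker h=U$.
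\end{claim}

\begin{proof}
The plane spanned by $g$ and $h$ contains a non-zero operator $k$ of $\calH$.
Since $\rk k \geq 2n-2>n \geq r$, Lemma \ref{perturbation} shows that $g$ and $h$ have rank at most $r-1$. Hence
$$2n-2 \leq \rk k \leq \dim(\im g+\im h) \leq \rk g+\rk h \leq 2r-2 \leq 2n-2.$$
The same chain holds with $\codim(\Ker g \cap \Ker h)$ in place of $\dim(\im g+\im h)$.
All these inequalities are thus equalities, which gives the claim.
\end{proof}

Define
$$A:=\bigl\{a \in \calS : \; a(\Ker g) \subset \im g \ \text{ and } \ a(\Ker h) \subset \im h\bigr\}.$$

\begin{claim}\label{splitting}
One has $\calS=\K g+\K h+A$.
\end{claim}

\begin{proof}
Let $f \in \calS$, and let $\varphi,\psi : \Ker g \rightarrow V/\im g$ be the maps induced by $f$ and $h$.
For $z \in \Ker g$, both $\varphi(z)$ and $\psi(z)$ lie in $(\calS z+\im g)/\im g$, whose dimension is at most $r-\rk g=1$ by Lemma \ref{perturbation}(i).
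By Claim \ref{ranks}, the space $h(\Ker g)$ equals $\im h$ and meets $\im g$ trivially, so $\rk \psi=n-1 \geq 2$.
Lemma \ref{collinear} now gives a scalar $\mu$ such that $f-\mu h$ maps $\Ker g$ into $\im g$.
Symmetrically, there is a scalar $\lambda$ such that $f-\lambda g$ maps $\Ker h$ into $\im h$. Then $f-\lambda g-\mu h \in A$.
\end{proof}

By Claim \ref{ranks}, the elements of $A$ vanish on $\Ker g \cap \Ker h$ and take their values in $\im g+\im h$.
So do $g$ and $h$, and hence so do all the elements of $\calS$. As $\calS$ is reduced,
$$U=\Ker h \oplus \Ker g \quad \text{and} \quad V=\im g \oplus \im h.$$
Identify $U$ with $V$ through the isomorphisms $g : \Ker h \rightarrow \im g$ and $h : \Ker g \rightarrow \im h$.
Then $g$ and $h$ become the projections onto the two summands, and the elements of $A$ have zero diagonal blocks.
In particular, the sum in Claim \ref{splitting} is direct and $\dim A=n-1$.
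Both summands also have dimension $n-1$, so we may identify each of them with $A$. Now $U=V=A^2$, $g=p_1$, $h=p_2$, and $\calS$ consists of the operators
$$\lambda g+\mu h+a : (y,z) \longmapsto (\lambda y+a \star z\, ,\, a \bullet y+\mu z),$$
where $\star$ and $\bullet$ are the bilinear products on $A$ given by the off-diagonal blocks of $a$.

As $\dim U=2n-2$, the non-zero operators of $\calH$ are invertible. Hence $\dim \calH x=n=r$ for $x \neq 0$, which shows that
\begin{equation}\label{alloptimal}
\text{every non-zero $x \in U$ is optimal and satisfies $\calS x=\calH x$.}
\end{equation}
The next claim finishes the proof.

\begin{claim}
The triple $(A,\star,\bullet)$ is an LDB division algebra.
\end{claim}

\begin{proof}
Let $z \in A$ be non-zero. By \eqref{alloptimal}, the operators of $\calS$ that vanish at $(0,z)$ form a line, which must be $\K g$.
Thus $a \star z \neq 0$ for every non-zero $a \in A$. Symmetrically, $\bullet$ has no zero divisors.

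Let $a,y \in A$ with $y \neq 0$. Some non-zero operator $\lambda g+\mu h+b$, with $b \in A$, vanishes at $(y,a \bullet y)$. This reads
$$\lambda y+b \star (a \bullet y)=0 \quad \text{and} \quad (b+\mu a) \bullet y=0.$$
The second equation gives $b=-\mu a$. If $\mu$ were zero, then $b$ and $\lambda$ would be zero too.
Hence $\mu \neq 0$, and the first equation gives $a \star (a \bullet y)=\lambda\mu^{-1}y$.
\end{proof}

\subsection{Proof of points (b), (c) and (d)}\label{complements}

\begin{proof}[Proof of (b)]
To each non-zero singular operator $g \in \calS$, we attach the operator space
$$\calD_g:=\bigl\{f_{|\Ker g} \mid f \in \calS, \ f(\Ker g) \subset \im g\bigr\} \subset \calL(\Ker g,\im g).$$
This construction is compatible with equivalences. In any twisted operator space $\calT_A$, the block form shows that
$\calD_{p_1} \sim M(A)$ and $\calD_{p_2} \sim N(A)$. Thus, whenever $\calS \sim \calT_A$, the space $M(A)$ is equivalent to one of the spaces $\calD_g$,
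and it suffices to show that these are all equivalent.

Let $g,h \in \calS$ be non-zero and singular. If they are collinear, then $\calD_g=\calD_h$.
Otherwise, by \eqref{alloptimal}, Proposition \ref{pair} applies to them and gives an LDB division algebra $A$ with
$\calD_g \sim M(A)$ and $\calD_h \sim N(A)$. Fix a non-zero $e \in A$, and let $a \in A$. Polarizing \eqref{quadratic} gives
$M(a)N(e)+M(e)N(a)=\beta \id$ for some scalar $\beta$. Multiplying on the left by $N(e)$, we find
$$N(e)M(a)N(e)=N\bigl(\beta e-q(e)\,a\bigr),$$
which is a version of the usual formula for a reflection in a Clifford algebra.
So $N(e)M(A)N(e) \subset N(A)$. Since $N(e)$ is invertible, both sides have dimension $\dim A$ and are equal.
Therefore $\calD_g \sim \calD_h$.
\end{proof}

For the last two points, we identify $\calS$ with $\calT_A$ through an arbitrary equivalence.

\begin{proof}[Proof of (c)]
By \eqref{quadratic},
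$$\begin{bmatrix}
\lambda \id & M(a) \\
N(a) & \mu \id
\end{bmatrix}
\begin{bmatrix}
-\mu \id & M(a) \\
N(a) & -\lambda \id
\end{bmatrix}=\bigl(q(a)-\lambda\mu\bigr)\id_{A^2}.$$
If the first factor is a non-zero element of $\calH$, then it is invertible and the second factor is non-zero. Hence $q(a)-\lambda\mu \neq 0$.
\end{proof}

\begin{proof}[Proof of (d)]
By \eqref{alloptimal}, we have $\calS \subset \calR(\calH)$. Conversely, let $k \in \calR(\calH)$. Since
\begin{equation}\label{axes}
\calS(y,0) \subset \K y \times A \quad \text{and} \quad \calS(0,z) \subset A \times \K z,
\end{equation}
the diagonal blocks of $k$ preserve every line, so they are scalar.
Fix a non-zero $z_0 \in A$. The map $a \mapsto a \star z_0$ is onto, so after subtracting an element of $\calS$ we may assume that
$k(y,z)=(i(z),j(y))$ for endomorphisms $i$ and $j$ of $A$ with $i(z_0)=0$.

For all $x \neq 0$, the space $(\calH+\K k)x=\calS x$ has dimension $n$. Lemma \ref{perturbation}(i), applied to $\calH+\K k$, thus gives
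$\im k \subset \calS x$ for every non-zero $x \in \Ker k$. In view of \eqref{axes},
$$\im j \subset \K z \ \text{ for all non-zero } z \in \Ker i, \qquad \im i \subset \K y \ \text{ for all non-zero } y \in \Ker j.$$
Taking $z=z_0$ gives $\rk j \leq 1$, so $\dim \Ker j \geq n-2 \geq 2$. The second inclusion then forces $i=0$, after which the first one forces $j=0$.
Hence $\calR(\calH)=\calS$, and the last assertion follows from (b).
\end{proof}

\begin{thebibliography}{10}

\bibitem{BresarSemrl}
M. Bre\v sar, P. \v Semrl, \emph{On locally linearly dependent operators and derivations},
Trans. Amer. Math. Soc. \textbf{351} (1999) 1257--1275.

\bibitem{Ding}
L. Ding, \emph{On a pattern of reflexive operator spaces},
Proc. Amer. Math. Soc. \textbf{124} (1996) 3101--3108.

\bibitem{Flanders}
H. Flanders, \emph{On spaces of linear transformations with bounded rank},
J. London Math. Soc. \textbf{37} (1962) 10--16.

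\bibitem{Larson}
D. R. Larson, \emph{Reflexivity, algebraic reflexivity and linear interpolation},
Amer. J. Math. \textbf{110} (1988) 283--299.

\bibitem{LiPan}
J. Li, Z. Pan, \emph{Reflexivity and hyperreflexivity of operator spaces},
J. Math. Anal. Appl. \textbf{279} (2003) 210--215.

\bibitem{MSPJM}
R. Meshulam, P. \v Semrl, \emph{Locally linearly dependent operators},
Pacific J. Math. \textbf{203} (2002) 441--459.

\bibitem{MSLAA}
R. Meshulam, P. \v Semrl, \emph{Locally linearly dependent operators and reflexivity of operator spaces},
Linear Algebra Appl. \textbf{383} (2004) 143--150.

\bibitem{dSPLLD}
C. de Seguins Pazzis, \emph{Local linear dependence seen through duality I}, 2013, arXiv:1306.1845.

\bibitem{dSPLDB}
C. de Seguins Pazzis, \emph{LDB division algebras}, 2013, arXiv:1312.7800.

\bibitem{dSPfinite}
C. de Seguins Pazzis, \emph{On the minimal rank in non-reflexive operator spaces over finite fields}, 2014, arXiv:1406.3367.

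\end{thebibliography}

\end{document}
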